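\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}

\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\Kbar}{\overline K}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\alg}[1]{{#1}^{\mathrm{alg}}}
\newcommand{\nbhd}[1]{\mathcal N({#1})}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\zdim}{zdim}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title[An Explicit Exponent for Approximations]{An Explicit Exponent for Approximations on Definable Sets}
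\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habegger bounded the number of algebraic points of height at most $T$ that lie within $T^{-\lambda}$ of a closed set definable in a polynomially bounded o-minimal structure. His exponent $\lambda$ depends on the set in an uncontrolled way. We show that a definable weight, independent of $T$, absorbs this dependence. The resulting theorem holds for every definable set in every o-minimal structure, is uniform in families, has an explicit exponent, and implies Habegger's bound. For plane curves and points of large degree the exponent is optimal up to an absolute factor. We also bound the Hausdorff dimension of the set of very well approximable points on a definable set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $X\subset\IR^n$ be definable in an o-minimal structure. Its algebraic locus $\alg X$ is the union of its connected semi-algebraic subsets of positive dimension. By the Counting Theorem of Pila and Wilkie \cite{PW}, which grew out of work of Bombieri and Pila \cite{BP}, the set $X\ssm\alg X$ has $O(T^\epsilon)$ rational points of height at most $T$. Habegger \cite{H} proved a counterpart for points that are merely close to $X$. It is the subject of this paper.

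We keep his notation. Thus $|\cdot|$ is the maximum norm, $\nbhd{X,\delta}$ is the set of points at distance less than $\delta$ from $X$, and $H(q)$ is the largest absolute Weil height of a coordinate of $q$. For $T\ge1$ and an integer $e\ge 1$ put
\[
\IQ^n(T,e)=\{q\in(\overline\IQ\cap\IR)^n: H(q)\le T \text{ and } [\IQ(q):\IQ]\le e\}.
\]

\begin{theorem}[Habegger, Theorem 2 \cite{H}]
\label{thm:habegger}
Suppose $X\subset\IR^n$ is closed and definable in a polynomially bounded o-minimal structure. Given $e\ge1$ and $\epsilon>0$ there are $c\ge 1$ and $\theta\in(0,1]$, depending on $X,e,\epsilon$, such that
\[
\#\bigl(\IQ^n(T,e)\cap\nbhd{X,T^{-\lambda}}\ssm\nbhd{\alg X,T^{-\theta\lambda}}\bigr)\le cT^\epsilon
\]
for all $\lambda\ge\theta^{-1}$ and $T\ge1$.
\end{theorem}

Examples 1--4 in \cite{H} show that this statement fails for sets that are not closed, fails in $\IR_{\exp}$, and is not uniform in families. Moreover, $\theta$ comes from \L ojasiewicz inequalities and the proof gives no estimate for it. In fact no general estimate is possible.

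\begin{example}
\label{ex:gap}
Let $N_1,N_2,\ldots$ be positive integers with $N_{i+1}\ge2N_i$ and let $X$ be the graph of $\sum_i x^{N_i}$ over $[0,1/2]$. It is definable in $\IR_{\mathrm{an}}$, and $\alg X=\emptyset$ by Hadamard's Gap Theorem. Fix $i$, let $B$ be large, and put $T=B^{N_i}$. There are $\gg B^{3/2}$ rationals $x\in(0,B^{-1/2}/2)$ of height at most $B$. For each of them, $(x,x^{N_1}+\cdots+x^{N_i})$ has height at most $T$ and lies in $\nbhd{X,B^{-N_{i+1}/2}}$. So for $e=1$ and $\epsilon=1/N_i$ we must have $\theta^{-1}>N_{i+1}/(2N_i)$, and this may grow as fast as we please.
\end{example}

In this example all the trouble is at the origin. We will see that the situation is similar in general. All four difficulties disappear if, at each point $x\in X$, the permitted error is multiplied by a factor that depends definably on $x$ and not at all on $T$.

Our exponent involves one parameter. Write $\zdim M$ for the dimension of the smallest real algebraic set containing $M\subset\IR^n$. We call $\kappa>0$ \emph{admissible} for $X$ if
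\[
\zdim M\ge(1+1/\kappa)\dim M
\]
for every definable $C^1$-submanifold $M$ of $\IR^n$ with $M\subset X$ and $\alg M\ne M$. Every positive $\kappa\ge\dim X$ is admissible, see Lemma \ref{lem:admissible}. Smaller values often are. For the graph of $(x_1,\ldots,x_k)\mapsto(\exp x_1,\ldots,\exp x_k)$ we can take $\kappa=1$, whatever $k$ is. For a compact analytic arc that is Zariski dense in $\IR^n$, $n\ge 2$, we can take $\kappa=1/(n-1)$.

Here is our main result.

\begin{theorem}
\label{thm:main}
Let $Z\subset\IR^m\times\IR^n$ be definable in an arbitrary o-minimal structure and let $\kappa$ be admissible for all fibers $Z_y$, $y\in\IR^m$. Let $e\ge1$ be an integer, let $\epsilon>0$, and put
\begin{equation}
\label{eq:lambda}
\lambda=(6n)^{(n+4)(\kappa+1)}\,e^2\left(1+\frac{e^2}{\epsilon}\right)^{\kappa}.
\end{equation}
There exist $c\ge1$ and a definable function $w:Z\to[0,1]$, with $w(y,x)>0$ whenever $x\notin\alg{(Z_y)}$, such that
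\begin{equation}
\label{eq:main}
\#\left\{q\in\IQ^n(T,e): |x-q|<w(y,x)T^{-\lambda}\text{ for some }x\in Z_y\right\}\le cT^\epsilon
\end{equation}
for all $y\in\IR^m$ and $T\ge1$.
\end{theorem}

For rational points near a set of dimension $k\ge1$ and $\epsilon\le1$ this gives $\lambda=O_n(\epsilon^{-k})$. Taking $x=q$ we recover the theorem of Pila and Wilkie.

The three corollaries below do not mention the weight. The first extends Theorem \ref{thm:habegger} to all o-minimal structures.

\begin{corollary}
\label{cor:any}
Let $X\subset\IR^n$ be closed and definable in an o-minimal structure. Given $e\ge1$ and $\epsilon>0$ there are $c\ge1$ and a definable function $\delta:[1,\infty)\to(0,1]$ such that
\[
\#\bigl(\IQ^n(T,e)\cap\nbhd{X,\delta(s)}\ssm\nbhd{\alg X,1/s}\bigr)\le cT^\epsilon\quad\text{for all }s\ge T\ge1.
\]
\end{corollary}

If the structure is polynomially bounded, then $\delta(s)\ge s^{-1/\theta}$ for some $\theta\in(0,1]$ and all large $s$. The choice $s=T^{\theta\lambda}$ gives Theorem \ref{thm:habegger}. In such structures the range of exponents becomes explicit if we also avoid a set of smaller dimension. Example \ref{ex:gap} shows that this set is needed.

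\begin{corollary}
\label{cor:poly}
Let $X\subset\IR^n$ be non-empty, bounded, and definable in a polynomially bounded o-minimal structure. Let $\kappa$ be admissible for $X$ and let $e,\epsilon,\lambda$ be as in Theorem \ref{thm:main}. There are $c\ge1$, $\theta\in(0,1]$, and a definable set $S$ with $\dim S<\dim X$ such that
\[
\#\bigl(\IQ^n(T,e)\cap\nbhd{X,T^{-\lambda'}}\ssm\nbhd{\alg X\cup S,T^{-\theta\lambda'}}\bigr)\le cT^\epsilon
\]
for all $\lambda'\ge2\lambda$ and $T\ge1$.
\end{corollary}

An explicit exponent also has a metric consequence.

\begin{corollary}
\label{cor:hausdorff}
Let $X\subset\IR^n$ be definable in an o-minimal structure, let $\kappa$ be admissible for $X$, and let $e\ge 1$ and $v\ge1$. Consider the points $x\in X\ssm\alg X$ such that $|x-q|<H(q)^{-v}$ for infinitely many real algebraic points $q$ of degree at most $e$. They form a set of Hausdorff dimension at most $Cv^{-1-1/\kappa}$, where $C=C(n,e,\kappa)$.
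\end{corollary}

For instance, on a transcendental analytic plane curve the dimension is $O(v^{-2})$. On a rational line it equals $2/v$ for $e=1$ and $v\ge2$, by the theorem of Jarn\'{\i}k and Besicovitch.

How good is (\ref{eq:lambda})? The set $\IQ^n(T,e)$ has $T^{O_n(e^2)}$ elements for large $T$. A volume heuristic therefore suggests that $\lambda=O_n(e^2)$ should suffice for every $\epsilon$. This is false.

\begin{theorem}
\label{thm:lower}
There is a compact analytic arc $X\subset\IR^2$ with $\alg X=\emptyset$ and the following property. Let $e\ge1$ and $0<\epsilon\le e^2/32$. If the conclusion of Theorem \ref{thm:main} holds for $X,e,\epsilon$ with some exponent $\lambda$, then
\[
\lambda\ge2^{-11}e^2\min\{e^2/\epsilon,\sqrt e\}.
\]
\end{theorem}

So for plane curves and $e^{3/2}\le\epsilon\le e^2/32$ the best possible exponent is $e^4/\epsilon$, up to absolute constants. We do not prove optimality outside this case. In particular, we do not know whether the exponent in Theorem \ref{thm:main} must tend to infinity when $e$ is fixed and $\epsilon\to0$. We also give no estimate for $c$ or $w$.

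Let us describe the proof. Habegger's first step, Lemma 22 in \cite{H}, places the approximations on few algebraic sets, and it already has an explicit exponent of order $\epsilon^{-\dim X}$. Control is lost when these sets are intersected with $X$, as they may be highly tangent to it. For large $T$ we avoid such intersections. We show that at a generic point of $X\ssm \alg X$, polynomials of degree less than $d$ realize all jets on $X$ up to an order comparable to $d^{1+1/\kappa}$. This gives $n$ polynomials $Y_i^d-R_i(Y)$, with $\deg R_i<d$, that are very small at all nearby approximations. A gap principle shows that such a system is small at only boundedly many points of $\IQ^n(T,e)$. This argument works once $T$ exceeds a definable function of $x$. For smaller $T$ we use Habegger's lemma, and the weight pays for the tangencies.

Several ideas are borrowed. The chain of ideals in the interpolation estimate follows the zero estimates of Masser--W\"ustholz \cite{MW} and Philippon \cite{Ph}. Differentiation with respect to a generic point is used by Ein, K\"uchle, and Lazarsfeld \cite{EKL}. Izumi \cite{I} bounded orders of vanishing at general points of an analytic manifold, a question dual to ours. In the gap principle we build the auxiliary polynomial by the box principle, as Wilkie does in \cite{W}. Expanding in powers of small polynomials is familiar from Faltings and W\"ustholz \cite{FW}.

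As far as we know, the results of \cite{H} have remained the best available for approximations on general definable sets; see \cite{JLS} for a recent application. For points \emph{on} a definable set, polylogarithmic bounds are now known in several structures \cite{BNZ,BCN}. Cheng \cite{C} has a polylogarithmic bound for points with a fixed denominator in a quasi-polynomially thin neighborhood of one particular curve. The metric theory on non-degenerate manifolds mostly concerns exponents close to Dirichlet's, see \cite{BD,BV}.

Section \ref{sec:notation} fixes notation. We prove the interpolation estimate in Section \ref{sec:interpolation} and transfer it to definable sets in Section \ref{sec:good}. Sections \ref{sec:gap} and \ref{sec:arcs} contain the two counting arguments, which are combined in Section \ref{sec:proofs}. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}.

\section{General Notation}
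\label{sec:notation}

We fix an o-minimal expansion of the real field and allow real parameters in definitions. The following facts from \cite{vdD} are used freely. The non-empty fibers of a cell are cells, and cells are locally closed. If $V\neq\emptyset$ is definable, then its frontier $\overline V\ssm V$ has dimension less than $\dim V$, and so does the boundary in $V$ of any definable subset of $V$. The fibers of a definable family have boundedly many connected components, and lying in the same component of a fiber is a definable relation.

We write $Y=(Y_1,\ldots,Y_n)$ for variables, $|P|$ for the largest modulus of a coefficient of a polynomial $P$, and $\ell(\alpha)$ for the sum of the entries of a multi-index $\alpha$. Every $q\in\IQ^n(T,e)$ satisfies $|q|\le T^e$. If $P\in\IZ[Y]$ has degree at most $L$ and $P(q)\ne0$, then Liouville's Inequality, Lemma 14 in \cite{H}, gives
\begin{equation}
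\label{eq:liouville}
|P(q)|\ge\left(\tbinom{n+L}{n}|P|\,T^{nL}\right)^{-e}.
\end{equation}
As $\IQ^n(T,e)$ is finite, we may assume that $T$ is large when proving upper bounds.

\begin{lemma}
\label{lem:admissible}
Every positive $\kappa\ge\dim X$ is admissible for a definable set $X$.
\end{lemma}
\begin{proof}
Let $M$ be a definable $C^1$-submanifold of dimension $j\ge1$ inside a real algebraic set $V$ of dimension $j$. It suffices to show $\alg M=M$. Given $x\in M$, choose an open ball $U$ around $x$ in which $M\cap U$ is closed. Let $V'$ be the part of the non-singular locus of $V$ in $U$. Then $M\cap V'$ is open and closed in $V'$, hence semi-algebraic. Its closure in $U$ is $M\cap U$, since the singular locus has dimension less than $j$. So $M\cap U$ is semi-algebraic and $x\in\alg M$.
\end{proof}

\section{Interpolation at a Generic Point}
\label{sec:interpolation}

This section is purely algebraic. The first lemma is known, see Chardin and Philippon \cite{CP}. We include a proof by the Bezoutian, in the manner of Scheja and Storch \cite{SS}.

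\begin{lemma}
\label{lem:isolated}
Let $K$ be a field of characteristic $0$ and let $\fa\subset K[Y_1,\ldots,Y_p]$ be generated by polynomials of degree at most $D\ge1$. Suppose the maximal ideal $\fn$ is a minimal prime over $\fa$. Then the polynomials of degree at most $p(D-1)$ span $(K[Y_1,\ldots,Y_p]/\fa)_\fn$ over $K$.
\end{lemma}
\begin{proof}
We may replace $\fa$ by the ideal generated by $p$ general linear combinations $f_1,\ldots,f_p$ of the given generators. Extend scalars to $\Kbar$. The ring in question becomes the product $A$ of the local rings of $f_1=\cdots=f_p=0$ at finitely many isolated zeros. Write
\[
f_i(Y)-f_i(Y')=\sum_l g_{il}(Y,Y')(Y_l-Y'_l),\qquad \deg g_{il}\le D-1,
\]
and let $\Delta\in A\otimes A$ be the class of $\det(g_{il})$. Cramer's rule gives $(Y_l-Y_l')\Delta=0$. Hence the elements $(1\otimes\varphi)(\Delta)$, where $\varphi$ runs over the linear forms on $A$, make up an ideal of $A$. They are classes of polynomials of degree at most $p(D-1)$.

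If this ideal were proper, it would vanish at one of the zeros $z$, and then $\det(g_{il}(z,Y'))=0$ in $A$. But $f_i(Y')=\sum_lg_{il}(z,Y')(Y'_l-z_l)$ and the $f_i$ form a regular sequence at $z$. By Wiebe's theorem, see Section 2.3 of \cite{BH}, the determinant of such a matrix generates the socle of the local ring at $z$. So it is not zero.
\end{proof}

For the rest of the section, $K$ is a field of characteristic $0$ with commuting derivations $\partial_1,\ldots,\partial_k$, where $1\le k\le n$. We fix $x\in K^n$ with $\partial_ix_l=\delta_{il}$ for $1\le i,l\le k$. One should think of $x$ as a generic point on the graph of a map in $k$ variables. The derivations extend uniquely to $\Kbar$. They act on polynomials and power series through the coefficients.

Put $R=K[Y]$ and let $\fm\subset R$ be the maximal ideal of $x$. With $t=(t_1,\ldots,t_k)$ we have the ring homomorphism
\[
\tau_t:R\to R[[t]],\qquad \tau_tP=\sum_\alpha\frac{\partial^\alpha P}{\alpha!}t^\alpha .
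\]
It satisfies $\partial_i\tau_tP=\tau_t\partial_iP=(\partial/\partial t_i)\tau_tP$. If $\gamma\in(s\Kbar[[s]])^k$, then $\tau_\gamma P\in\Kbar[Y][[s]]$ is obtained by substituting $t=\gamma$.

Let $J_\mu$ be the kernel of the $K$-algebra homomorphism
\[
R\to K[[t]]/(t)^{\mu+1},\qquad P\mapsto P(\tau_tx).
\]
This map is onto because $\tau_tx_i=x_i+t_i$ for $i\le k$. Thus $\fm^{\mu+1}\subset J_\mu\subset\fm$ and $\dim_KR/J_\mu=\binom{\mu+k}{k}$. Let $J_\mu(D)$ be the space of elements of $J_\mu$ of degree at most $D$.

\begin{lemma}
\label{lem:exchange}
Let $P\in R$ have degree at most $D$.
\begin{enumerate}
\item[(i)] Suppose $\gamma\in(s\Kbar[[s]])^k$ and $(\tau_\gamma\partial^\alpha P)(x)=0$ whenever $\ell(\alpha)\le\mu$. Then the coefficient of each power of $s$ in $\tau_\gamma P$ lies in $\Kbar\otimes_K J_\mu(D)$.
\item[(ii)] We have $P\in J_\mu$ if and only if $(\partial^\alpha P)(x)=0$ whenever $\ell(\alpha)\le\mu$. In particular, $\partial^\alpha J_{2\mu}(D)\subset J_\mu(D)$ for $\ell(\alpha)\le\mu$.
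\end{enumerate}
\end{lemma}
\begin{proof}
The series $g(t,u)=(\tau_tP)(\tau_ux)\in K[[t,u]]$ satisfies $\partial_ig=\partial g/\partial t_i+\partial g/\partial u_i$. All these operators commute, so
\[
(\partial/\partial u)^\alpha g=(\partial-\partial/\partial t)^\alpha g.
\]
Let $\fc\subset\Kbar[[s,t]]$ be generated by the $t_i-\gamma_i$. By Taylor's formula the hypothesis of (i) gives $g(t,0)\in\fc^{\mu+1}$. Any derivation maps $\fc^{\nu+1}$ into $\fc^\nu$. Therefore $(\partial/\partial u)^\alpha g$ vanishes at $(\gamma,0)$ for $\ell(\alpha)\le\mu$. So $(\tau_\gamma P)(\tau_ux)\in(u)^{\mu+1}$, which is (i). The case $\gamma=0$ is the ``if'' part of (ii). The converse follows on exchanging $t$ and $u$.
\end{proof}

For a prime ideal $\fp\subset R$ we define the $K$-vector space
\[
E(\fp)=\Bigl\{c\in K^k:\sum_ic_i\partial_i P\in\fp\text{ for all }P\in\fp\Bigr\}.
\]
It consists of the directions in which $x$ can move without moving the variety of $\fp$. The next lemma says that certain varieties through $x$ move independently in all the remaining directions.

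\begin{lemma}
\label{lem:rank}
Let $\fp$ be a prime ideal with $J_\mu(D)\subset\fp\subset\fm$ that is minimal over the ideal $\fa$ generated by $J_{2\mu}(D)$. Let $F$ be the fraction field of $A=R/\fp$. Then the vectors $(\partial_1P,\ldots,\partial_kP)$, $P\in\fp$, span a subspace of $F^k$ of dimension at least $\rho=k-\dim E(\fp)$.
\end{lemma}
\begin{proof}
We may assume $\rho\ge1$ and, after renumbering, that $K^\rho\times\{0\}$ is a complement of $E(\fp)$. In this proof we set $t_{\rho+1}=\cdots=t_k=0$ and write $t=(t_1,\ldots,t_\rho)$.

We first show that the ideal $\fb\subset K[[t]]$ generated by the $(\tau_tP)(x)$, $P\in\fp$, has finite codimension. If not, $K[[t]]/\fb$ has a quotient that is a domain of dimension one. Its normalization provides a non-zero $\gamma\in(s\Kbar[[s]])^\rho\times\{0\}$ with $(\tau_\gamma P)(x)=0$ for all $P\in\fp$. Consider the ring homomorphism
\[
\sigma:R\to(\Kbar\otimes_KA)[[s]]
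\]
induced by $\tau_\gamma$. If $P\in J_{2\mu}(D)$, then $\partial^\alpha P\in J_\mu(D)\subset\fp$ for $\ell(\alpha)\le\mu$. So Lemma \ref{lem:exchange}(i) applies and gives $\sigma(P)=0$. Thus $\sigma(\fa)=0$.

By minimality there are $Q\in R\ssm\fp$ and $N\ge1$ with $Q\fp^N\subset\fa$. The constant term of $\sigma(Q)$ is the class of $Q$, so $\sigma(Q)$ is not a zero divisor. The target of $\sigma$ is reduced, hence $\sigma(\fp)=0$. Write $\gamma=cs^\nu+O(s^{\nu+1})$ with $c\ne0$. The coefficient of $s^\nu$ in $\sigma(P)$ is the class of $\sum_ic_i\partial_iP$. Therefore $c\in\Kbar\otimes_KE(\fp)$, which contradicts $c\in\Kbar^\rho\times\{0\}$.

Next we pass from $x$ to the generic point of $\fp$. Let $\mathfrak B\subset A[[t]]$ and $\mathfrak B'\subset F[[t]]$ be the ideals generated by the images of the $\tau_tP$, $P\in\fp$. For each $\nu$, the fiber at $\fm$ of the finite $A$-module $A[[t]]/(\mathfrak B+(t)^\nu)$ is $K[[t]]/(\fb+(t)^\nu)$. The generic rank of a finite module is at most the dimension of any fiber, so
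\[
\dim_FF[[t]]/(\mathfrak B'+(t)^\nu)\le\dim_KK[[t]]/\fb<\infty .
\]
The left side stabilizes as $\nu$ grows. By Nakayama's Lemma, $(t)^\nu\subset\mathfrak B'$ for some $\nu$.

Suppose the lemma is false. Then there are $c_1,\ldots,c_\rho\in R$, with $c_1\notin\fp$ say, such that $\xi=\sum_{i\le\rho}c_i\partial_i$ maps $\fp$ into itself. The derivation $\widetilde\xi=\sum_{i\le\rho}(\tau_tc_i)\,\partial/\partial t_i$ of $F[[t]]$ satisfies $\widetilde\xi(\tau_tP)=\tau_t(\xi P)$, so it preserves $\mathfrak B'$. Thus $\mathfrak B'$ contains $\widetilde\xi^{\,\nu}(t_1^\nu)$, whose constant term is $\nu!\,c_1^\nu\ne0$. This is absurd, as the generators of $\mathfrak B'$ have constant term zero.
\end{proof}

\begin{lemma}
\label{lem:hilbert}
Let $D,\mu\ge1$ and let $\fp$ be as in Lemma \ref{lem:rank}. Suppose also that $J_\mu(nD)\subset\fp$. With $r=\dim R/\fp$ and $j=\dim E(\fp)$ we have $D^r\le3^k\mu^j$.
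\end{lemma}
\begin{proof}
We use all $k$ variables $t_i$ again. The homomorphism $R\to F[[t]]/(t)^{\mu+1}$ induced by $\tau_t$ maps $R\ssm\fp$ to units, so it extends to a homomorphism $\pi$ on $R_\fp$. By Lemma \ref{lem:exchange}(ii), $\pi$ kills $J_{2\mu}(nD)$. In particular, $B=R_\fp/\ker\pi$ is a quotient of $(R/\fa)_\fp$.

Split the variables into $Y'$ and $Y''$, where the $r$ variables $Y'$ give a transcendence basis of $F/K$. Then $K'=K(Y')\subset R_\fp$. By Lemma \ref{lem:rank} there are $P_1,\ldots,P_\rho\in\fp$, with $\rho=k-j$, such that the series $\pi(P_i)$ have linearly independent linear parts. Their constant terms vanish, whereas $\pi$ maps non-zero elements of $K'$ to units. Comparing terms of lowest degree in $t$ shows that the monomials of degree at most $\mu$ in $P_1,\ldots,P_\rho$ are linearly independent over $K'$ in $B$. So $\dim_{K'}B\ge\binom{\mu+\rho}{\rho}$.

The ideal $\fp K'[Y'']$ is maximal, and it is minimal over $\fa K'[Y'']$. By Lemma \ref{lem:isolated}, $B$ has a $K'$-basis of monomials in $Y''$ of degree at most $(n-r)(D-1)$. Multiply these by the $D^r$ monomials in $Y'$ whose exponents are less than $D$. The products have degree at most $nD$ and are linearly independent over $K$ in $B$. As $\pi$ kills $J_{2\mu}(nD)$, they are linearly independent in $R/J_{2\mu}$. Hence
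\[
D^r\le\binom{2\mu+k}{k}\binom{\mu+\rho}{\rho}^{-1}=\prod_{i=1}^\rho\frac{2\mu+i}{\mu+i}\prod_{i=\rho+1}^k\frac{2\mu+i}{i}\le3^k\mu^j.\qedhere
\]
\end{proof}

\begin{proposition}[Interpolation]
\label{prop:interpolation}
For all integers $D,\mu\ge1$ one of the following holds.
\begin{enumerate}
\item[(i)] The polynomials of degree less than $n^{n+1}D$ span $R/J_\mu$.
\item[(ii)] There is a prime ideal $\fp\subset\fm$ such that $r=\dim R/\fp\ge1$ and $j=\dim E(\fp)$ satisfy $D^r\le3^k(2^{n-1}\mu)^j$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $0\le i\le n$ let $\fa_i$ be generated by $J_{2^i\mu}(n^{n-i}D)$ and put $r_i=\dim(R/\fa_i)_\fm$. The ideals decrease, so $r_0\le\cdots\le r_n\le n$. If $r_0=0$, then Lemma \ref{lem:isolated} gives (i), because $R/J_\mu$ is a quotient of $(R/\fa_0)_\fm$.

Otherwise $1\le r_i=r_{i+1}$ for some $i<n$. Choose a prime $\fp$ with $\fa_i\subset\fp\subset\fm$ and $\dim R/\fp=r_i$. It is minimal over $\fa_{i+1}$. Now (ii) follows from Lemma \ref{lem:hilbert} applied with $n^{n-i-1}D$ and $2^i\mu$.
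\end{proof}

\section{Good Points}
\label{sec:good}

Fix integers $d,\mu\ge1$. We call a point $x$ of $S\subset\IR^n$ \emph{good} for $S$ if there are $b\ge1$ and $R_1,\ldots,R_n\in\IR[Y]$ of degree less than $d$ such that
\begin{equation}
\label{eq:good}
|R_i|\le b\quad\text{and}\quad|z_i^d-R_i(z)|\le b\,|z-x|^\mu\quad\text{for all }z\in S\text{ and }1\le i\le n.
\end{equation}
Such a point is also good for every subset of $S$ that contains it.

\begin{proposition}
\label{prop:good}
Let $Z\subset\IR^m\times[-1,1]^n$ be definable and let $\kappa$ be admissible for its fibers. Suppose $d=n^{n+1}D$, where $D>3^n$ is an integer with $6^n\mu\le D^{1+1/\kappa}$. Then $Z$ is a finite union of definable sets $S$, each with one of the following properties.
\begin{enumerate}
\item[(a)] For all $y$ we have $S_y\subset\alg{(Z_y)}$.
\item[(b)] For all $y$, every point of $S_y$ is good for $S_y$.
\end{enumerate}
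\end{proposition}
\begin{proof}
Let $\IR^*$ be a sufficiently saturated elementary extension of our structure. Definable still means definable with real parameters. By compactness it suffices to show that every $\IR^*$-point $(y,x)$ of $Z$ belongs to a definable $S\subset Z$ whose real points satisfy (a) or (b).

After permuting coordinates, $u=(x_1,\ldots,x_k)$ is a maximal subtuple of $x$ that is independent over $\IR$ and $y$ in the sense of definable closure. Then $x=\phi(y,u)$ for a definable map $\phi$ whose first $k$ coordinates are the projection to $u$. If $k=0$, let $S$ be the intersection of $Z$ with the graph of $\phi$. Its fibers have at most one point, so (b) holds with constant $R_i$.

Let $k\ge1$. By independence, any definable set that contains $(y,u)$ contains a definable set $W\ni(y,u)$ all of whose fibers in $\IR^k$ are open. In particular, for a definable function $f$, the germ of $f(y,\cdot)$ at $u$ is of class $C^\nu$ for every $\nu$ and is determined by the value $f(y,u)$. These values form a subfield $K$ of $\IR^*$, and
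\[
\partial_i\bigl(f(y,u)\bigr)=\frac{\partial f}{\partial u_i}(y,u)
\]
defines commuting derivations on $K$. We are in the situation of Section \ref{sec:interpolation}, and $\tau_tx$ is the Taylor series of $\phi(y,\cdot)$ at $u$.

We will take
\[
S=\{(y',\phi(y',u')):(y',u')\in W\}
\]
with $W$ as above. We can require that finitely many definable conditions satisfied by $(y,u)$ hold throughout $W$. To begin with, we require $S\subset Z$ and that each $\phi(y',\cdot)$ be of class $C^\mu$ on $W_{y'}$.

Suppose case (i) of Proposition \ref{prop:interpolation} holds. Then there are $R_i\in K[Y]$ of degree less than $d$ with $Y_i^d-R_i\in J_\mu$. This means that all derivatives of $(Y_i^d-R_i)\circ\phi(y,\cdot)$ up to order $\mu$ vanish at $u$. The existence of polynomials with this property is a definable condition, and we impose it on $W$. Let $(y',u')\in W$ be real. Taylor's formula gives (\ref{eq:good}) at the point $\phi(y',u')$, for $z=\phi(y',u'')$ with $u''$ near $u'$. The other $z\in S_{y'}$ are bounded and stay away from $\phi(y',u')$, so for them it is enough to increase $b$. Thus (b) holds.

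Suppose case (ii) holds. As $D>3^n$ and $r\ge1$, we have $j\ge1$. So $D^r<(6^n\mu)^j\le D^{(1+1/\kappa)j}$ and
\begin{equation}
\label{eq:rj}
r<(1+1/\kappa)j.
\end{equation}
Take a reduced Gr\"obner basis of $\fp$ and write its coefficient vector as $a(y,u)$ with $a$ definable. Applying $\sum_i c_i\partial_i$, with $c\in K^k$, to a member of this basis gives a combination of standard monomials. Such a combination lies in $\fp$ only if it is zero. So $E(\fp)$ is the kernel of the Jacobian matrix of $a(y,\cdot)$ at $u$.

We can therefore require the following for all $(y',u')\in W$. The map $a(y',\cdot)$ is $C^1$ of rank $k-j$ on $W_{y'}$. The polynomials with coefficient vector $a(y',u')$ vanish at $\phi(y',u')$, and their real zero set has dimension at most $r$.

Let $(y',u')\in W$ be real. The level set of $a(y',\cdot)$ through $u'$ is a $j$-dimensional submanifold of $W_{y'}$. Its image $M\subset Z_{y'}$ under $\phi(y',\cdot)$ is a definable $C^1$-submanifold with $\dim M=j$ and $\zdim M\le r$. By (\ref{eq:rj}) and admissibility, $M=\alg M$. So $\phi(y',u')\in\alg{(Z_{y'})}$ and (a) holds.
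\end{proof}

\section{A Gap Principle}
\label{sec:gap}

The important feature of the next result is that the exponent $A$ is linear in $d$.

\begin{proposition}
\label{prop:gap}
Let $A=25n^2e^2d$ and $T\ge1$. Suppose $R_1,\ldots,R_n\in\IR[Y]$ have degree less than $d$ and $|R_i|\le T$. Put $G_i=Y_i^d-R_i$. The cardinality of
\[
\Sigma=\{q\in\IQ^n(T,e)\cap[-2,2]^n:|G_i(q)|\le T^{-A}\text{ for }1\le i\le n\}
\]
is bounded in terms of $n,d,$ and $e$.
\end{proposition}
\begin{proof}
We may assume $\Sigma\ne\emptyset$. Give $\IR^\Sigma$ the maximum norm. Let $h(L)$ be the dimension over $\IQ$ of the image in $\IR^\Sigma$ of the rational polynomials of degree at most $L$. Let $V_L$ be the real span of this image. Real polynomials of degree $L$ interpolate on any $L+1$ points, so
\begin{equation}
\label{eq:hlower}
h(L)\ge\dim_\IR V_L\ge\min\{L+1,\#\Sigma\}.
\end{equation}
We will see that $h$ grows more slowly than linearly. More precisely, let $j\ge1$ be an integer, $L=njd$, and $L'=4eL$. We claim that
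\begin{equation}
\label{eq:hgrowth}
h(L')<3e\,h(L)
\end{equation}
if $T$ is large in terms of $n,d,e,j$. Implied constants depend only on these four numbers.

The polynomial $\widetilde G_i=T^{-d}G_i(TY)$ has coefficients of modulus at most $1$, and $\widetilde G_i^{\,j}$ is $Y_i^{jd}$ plus terms of smaller total degree. Any monomial of degree greater than $L$ is divisible by some $Y_i^{jd}$. So repeated division writes each monomial of degree at most $L'$ as a combination of the $\widetilde G_i^{\,j}$ plus a remainder of degree at most $L$, with all degrees and coefficients $O(1)$. Undoing the scaling gives, for $\ell(\beta)\le L'$,
\[
Y^\beta=\sum_iQ_{\beta i}G_i^j+S_\beta,\qquad\deg S_\beta\le L,\quad\deg Q_{\beta i}\le L',\quad|Q_{\beta i}|\ll T^{L'}.
\]
On $\Sigma$, the functions $Y^\beta$ and $S_\beta$ differ by $O(T^{L'-jA})$. Note that $jA=\frac{25}4enL'$. In particular, $S_\beta$ defines an element of $V_L$ of norm $O(1)$.

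Suppose (\ref{eq:hgrowth}) fails. Choose $3e\,h(L)$ monomials $Y^\beta$ of degree at most $L'$ that are linearly independent over $\IQ$ on $\Sigma$, and put $B=\lceil T^{2nL'}\rceil$. The $(B+1)^{3eh(L)}$ sums $\sum_\beta p_\beta S_\beta$ with $p_\beta\in\{0,\ldots,B\}$ lie in a ball of radius $O(B)$ in $V_L$, and $\dim V_L\le h(L)$. By comparing volumes, two of them are at distance $O(B^{1-3e})$. The difference of their coefficient vectors defines $P\in\IZ[Y]$, not identically zero on $\Sigma$, with $\deg P\le L'$, $|P|\le B$, and
\[
|P(q)|\ll B^{1-3e}+BT^{L'-jA}\quad\text{for all }q\in\Sigma.
\]
We apply (\ref{eq:liouville}) at a point where $P(q)\ne0$ and find
\[
1\ll B^{1-2e}T^{enL'}+B^{1+e}T^{(1+en)L'-jA}\ll T^{-enL'}+T^{6enL'-jA}\ll T^{-enL'/4}.
\]
This is false for large $T$, and (\ref{eq:hgrowth}) follows.

Now fix $i$, in terms of $n$ and $d$, with $(4/3)^i>\binom{nd+n}{n}$. For large $T$ we can apply (\ref{eq:hgrowth}) $i$ times and get
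\[
h\bigl((4e)^ind\bigr)\le(3e)^i\binom{nd+n}{n}<(4e)^ind.
\]
By (\ref{eq:hlower}) we conclude $\#\Sigma<(4e)^ind$.
\end{proof}

\section{Sets without Long Arcs}
\label{sec:arcs}

In this section $n,e,$ and $\epsilon$ are fixed. Let $0\le r\le n$. Suppose that for each set of $r+1$ among the $n$ variables we are given a non-zero real polynomial of degree at most $d$ in these variables. We call their common zero set in $\IR^n$ an \emph{$(r,d)$-set}. It has dimension at most $r$. The only $(n,d)$-set is $\IR^n$, and a $(0,d)$-set has at most $d^n$ points.

The following lemma is valid in every o-minimal structure.

\begin{lemma}[Habegger]
\label{lem:habegger}
There are $d_0\ge1$ and $\lambda_0>0$, depending only on $n,e,\epsilon$, with the following property. Let $0\le r<n$ and let $Z\subset\IR^m\times[-2,2]^n$ be definable with fibers of dimension at most $r$. There is $c\ge1$ such that for all $y$ and $T\ge1$ the set $\IQ^n(T,e)\cap\nbhd{Z_y,T^{-\lambda_0}}$ is covered by at most $cT^{\epsilon/n}$ $(r,d_0)$-sets.
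\end{lemma}
\begin{proof}
This is Lemma 22 of \cite{H}, applied to the cells of a decomposition of $Z$ and to $\min\{1,\epsilon/n\}$. There the width of the neighborhood carries an additional factor $c^{-1}$. We remove it by increasing the exponent by $1$ and assuming $T\ge c$.
\end{proof}

The $(r,d_0)$-sets form a semi-algebraic family. By semi-algebraic triviality and triangulation, Chapters 8 and 9 of \cite{vdD}, two points in the same connected component of such a set are joined in it by a semi-algebraic path of bounded complexity. We fix $d_1=d_1(n,e,\epsilon)$ so that all these paths lie in $(1,d_1)$-sets. Here and in Section \ref{sec:proofs}, an \emph{arc} is a connected subset of a $(1,d_1)$-set.

\begin{proposition}
\label{prop:arcs}
Let $\Omega\subset\IR^m\times[-2,2]^n$ be definable. There is $c\ge1$ such that the following holds for all $y$ and $T\ge1$. If $\Omega_y$ contains no arc of diameter at least $T^{-\lambda_0}$, then $\#(\Omega_y\cap\IQ^n(T,e))\le cT^\epsilon$.
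\end{proposition}
\begin{proof}
Let $V$ be an $(r,d_0)$-set with $r\ge1$. Choose a point of $\Omega_y$ in each connected component of $V$ that meets $\Omega_y$. Let $\Delta$ consist of these points together with the boundary of $\Omega_y\cap V$ in $V$. Then $\Delta\subset[-2,2]^n$ is closed and has dimension at most $r-1$. It is a fiber of a fixed definable family of such sets, parametrized by $y$, the equations of $V$, and the chosen points.

Let $q\in(\Omega_y\cap V)\ssm\Delta$. Follow a path as above from $q$ towards the chosen point of its component, and stop where it first meets $\Delta$. The part strictly before this point is an arc that avoids the boundary of $\Omega_y\cap V$, so it lies in $\Omega_y$. Its diameter is less than $T^{-\lambda_0}$. Hence $\Omega_y\cap V\subset\nbhd{\Delta,T^{-\lambda_0}}$.

By Lemma \ref{lem:habegger}, the set $\Omega_y\cap V\cap\IQ^n(T,e)$ is covered by $O(T^{\epsilon/n})$ $(r-1,d_0)$-sets, uniformly in $y$ and $V$. Starting with $V=\IR^n$, we arrive after $n$ steps at $O(T^\epsilon)$ $(0,d_0)$-sets.
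\end{proof}

The next lemma constructs the weight.

\begin{lemma}
\label{lem:weight}
Let $S\subset\IR^m\times[-1,1]^n$ be a cell whose fibers meet every $(1,d_1)$-set in a finite set. Let $b:S\to[1,\infty)$ be definable. There is a definable $w:S\to(0,1]$ such that for all $y$ and $T\ge1$ the set
\[
\Omega_{(y,T)}=\bigcup_{x\in S_y,\ b(y,x)>T}\nbhd{\{x\},w(y,x)}
\]
contains no arc of diameter at least $T^{-\lambda_0}$.
\end{lemma}
\begin{proof}
Let $(y,x)\in S$. Call $\omega\in(0,1]$ \emph{small} if no arc of diameter at least $b(y,x)^{-\lambda_0}$ both lies in $\nbhd{S_y,2\omega}$ and meets $\nbhd{\{x\},\omega}$. It is enough to test the connected components of the intersections of $\nbhd{S_y,2\omega}$ with $(1,d_1)$-sets. So this is a definable condition on $(y,x,\omega)$. It is preserved when $\omega$ decreases.

Suppose no $\omega$ is small, and take offending arcs for a sequence $\omega\to0$. After passing to a subsequence, their closures converge in the Hausdorff metric, and the normalized equations of their $(1,d_1)$-sets converge too. The limit is a connected set of positive diameter that contains $x$. It lies in $\overline{S_y}$ and in a $(1,d_1)$-set $C$. As $S_y$ is locally closed, it agrees with $\overline{S_y}$ near $x$. So $S_y\cap C$ is infinite, a contradiction.

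Let $w(y,x)$ be half the supremum of the small $\omega$. It is positive, definable, and itself small. Suppose $\Gamma\subset\Omega_{(y,T)}$ is an arc of diameter at least $T^{-\lambda_0}$. Among the balls in the union that meet $\Gamma$, choose one whose radius is more than half the supremum of their radii. Let $x$ be its center. Then $\Gamma\subset\nbhd{S_y,2w(y,x)}$ and $T^{-\lambda_0}>b(y,x)^{-\lambda_0}$. This contradicts the smallness of $w(y,x)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollaries \ref{cor:any}, \ref{cor:poly}, and \ref{cor:hausdorff}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $a=(6n)^{n+4}$ and $E=1+e^2/\epsilon$, so that $\lambda=ae^2(aE)^\kappa$. We choose
\[
D=3^n+\lceil(aE)^\kappa\rceil,\qquad d=n^{n+1}D,\qquad\lambda_1=27n^2e^2d,\qquad\mu=\lceil n\lambda_1/\epsilon\rceil.
\]
Then $\mu\le27n^{n+4}DE$, so $6^n\mu\le aED\le D^{1+1/\kappa}$ as required in Proposition \ref{prop:good}. Moreover, $D\le6^n(aE)^\kappa$, which gives $\lambda_1\le\lambda$.

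We may cover $Z$ by finitely many definable subsets and treat them separately. Indeed, we extend their weights by zero and take the maximum. On a subset whose fibers lie in the $\alg{(Z_y)}$ we take the weight $0$.

First split $Z$ according to the set $I$ of indices with $|x_i|>1$. Let $\iota$ invert the coordinates in $I$. This map preserves heights, degrees, algebraic loci, and admissibility. On the piece belonging to $I$ we have $|\iota(x)-\iota(q)|\le2|x-q|$ whenever $|x-q|<1/2$. So a weight $w'$ for its image yields the weight $w'(y,\iota(x))/2$. Hence we may assume $Z\subset\IR^m\times[-1,1]^n$.

Now apply Proposition \ref{prop:good} and discard the sets of type (a). We also discard all $(y,x)$ such that $x$ is a non-isolated point of $Z_y\cap C$ for some $(1,d_1)$-set $C$. This condition is definable. It implies $x\in\alg{(Z_y)}$, since a definable subset of a semi-algebraic curve is semi-algebraic. We decompose what remains into cells. It is then enough to treat a cell $S$ that has property (b) and satisfies the hypothesis of Lemma \ref{lem:weight}.

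For $(y,x)\in S$ let $b(y,x)$ be $1$ plus the infimum of the $b$ for which (\ref{eq:good}) can be satisfied on $S_y$. This function is definable. Let $w$ be given by Lemma \ref{lem:weight}. Fix $y$ and a large $T$. We count the $q\in\IQ^n(T,e)$ with $|x-q|<w(y,x)T^{-\lambda}$ for some $x\in S_y$. All implied constants are independent of $y$ and $T$.

If $b(y,x)>T$, then $q\in\Omega_{(y,T)}$. These sets form a definable family in $[-2,2]^n$ with parameter $(y,T)$. By Proposition \ref{prop:arcs} there are $O(T^\epsilon)$ such $q$.

For the case $b(y,x)\le T$, cover $[-1,1]^n$ by at most $3^nT^\epsilon$ cubes of side $T^{-\epsilon/n}$. Consider a cube containing some $x_0\in S_y$ with $b(y,x_0)\le T$. Fix $G_i=Y_i^d-R_i$ as in (\ref{eq:good}) at $x_0$ with $b=T$. If $x\in S_y$ lies in this cube and $|x-q|<T^{-\lambda}$, then $q\in[-2,2]^n$ and
\[
|G_i(q)|\le|G_i(x)|+|G_i(q)-G_i(x)|\ll T^{1-\epsilon\mu/n}+T^{1-\lambda}\ll T^{1-\lambda_1}.
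\]
As $\lambda_1\ge25n^2e^2d+2$ and $T$ is large, Proposition \ref{prop:gap} applies. So each cube accounts for $O(1)$ points $q$, and (\ref{eq:main}) follows.
\end{proof}

In the proofs of the corollaries, $w:X\to[0,1]$ and $\lambda$ come from Theorem \ref{thm:main} with $m=0$.

\begin{proof}[Proof of Corollary \ref{cor:any}]
Take $\kappa=n$ and let $X_0\subset\alg X$ be the zero set of $w$. For $s\ge1$ the open set
\[
U_s=\nbhd{X_0,1/s}\cup\bigcup_{x\in X\ssm X_0}\nbhd{\{x\},w(x)s^{-\lambda}}
\]
contains the closed set $X$. So the compact set $[-s^e,s^e]^n\ssm U_s$ has positive, possibly infinite, distance from $X$. Let $\delta(s)$ be the minimum of $1$ and this distance. If $s\ge T$, then every $q\in\IQ^n(T,e)\cap\nbhd{X,\delta(s)}$ lies in $U_s$. Hence $q$ lies in $\nbhd{\alg X,1/s}$ or is counted in (\ref{eq:main}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Partition $X$ into cells on each of which $w$ is either zero, or continuous and positive. Let $S$ be the union of their frontiers. Removing $\nbhd{S,1/s}$ from one of these cells leaves a compact set. By polynomial boundedness there is $N\ge1$ such that, for all large $s$, the non-zero values of $w$ outside $\nbhd{S,1/s}$ are at least $s^{-N}$. Put $\theta=1/(4N)$.

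Let $q$ be one of the points to be counted and take $x\in X$ with $|x-q|<T^{-\lambda'}$. Then $x\notin\alg X$, so $w(x)>0$. The distance from $x$ to $S$ is at least $T^{-\theta\lambda'}-T^{-\lambda'}$. For large $T$, uniformly in $\lambda'\ge 2\lambda$, this is at least $T^{-2\theta\lambda'}$, and so $w(x)\ge T^{-\lambda'/2}$. Therefore $|x-q|<w(x)T^{-\lambda}$ and (\ref{eq:main}) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hausdorff}]
We may assume that $v$ is large in terms of $n,e,\kappa$. Then we can choose $\epsilon=Cv^{-1/\kappa}$ so that $\lambda<v$. Let $x$ be as in the statement, so $w(x)>0$. For infinitely many $T=2^i$ there is $q\in\IQ^n(T,e)$ with
\[
|x-q|<(T/2)^{-v}<w(x)T^{-\lambda}.
\]
For each $T$, these $q$ belong to a set of at most $cT^\epsilon$ points that does not depend on $x$. The series $\sum_i2^{i\epsilon}2^{-ivs}$ converges for $s>\epsilon/v$. By the Hausdorff--Cantelli Lemma the dimension is at most $\epsilon/v$.
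\end{proof}

\section{A Lower Bound for the Exponent}
\label{sec:lower}

We construct a transcendental curve that osculates algebraic curves of degree $d$ at places where these have many points of degree at most $e$. In this section $d^2\le e$ and $\gamma=e^2/(16d)$.

\begin{lemma}
\label{lem:many}
Let $F\in\IQ[Y_1,Y_2]$ define a smooth projective curve $C$ of degree $d$, and suppose $Y_1^d$ and $Y_2^d$ occur in $F$. Let $g$ be continuous on a compact interval $I$ of positive length, with $F(x,g(x))=0$. For large $T$ the graph of $g$ contains $\gg T^{2\gamma}$ points of $\IQ^2(T,e)$.
\end{lemma}
\begin{proof}
We may assume that $F$ has integer coefficients. Put $b=\lfloor e/d\rfloor$, so $b\ge d$ and $b\ge e/(2d)$. There are $N\ge bd/2$ monomials $Y_1^iY_2^j$ with $j<d$ and $i+j\le b$. They form a basis of $H^0(C,\mathcal O(b))$. Consider their integral combinations $G$ with $|G|\le B$.

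The generic member of this very ample linear system is irreducible over the field generated by its coefficients. We apply Hilbert's Irreducibility Theorem in the form that thin sets have density zero, see Chapters 9 and 13 of \cite{S}. For all but $o(B^N)$ choices of $G$, its divisor on $C$ is a single Galois orbit of $bd$ affine points. On the other hand, $\gg B^N$ choices of $G$ are primitive and have opposite signs at the two ends of the graph. So $\gg B^N$ choices have all these properties. Each gives a point $q$ of degree $bd\le e$ on the graph, and $q$ determines $G$ up to sign.

The resultant of $F$ and $G$ with respect to $Y_2$ is a non-zero integer polynomial with coefficients $O(B^d)$. It is divisible by $\prod(Y_1-q_1')$, where $q'$ runs over the $bd$ conjugates of $q$. Comparing Mahler measures gives $H(q_1)^{bd}\ll B^d$. The same holds for $q_2$, so $H(q)\ll B^{1/b}$. We take for $B$ a small multiple of $T^b$ and note that $bN\ge b^2d/2\ge2\gamma$.
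\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\mathcal B$ be the Banach space of real power series $f=\sum_ia_ix^i$ with norm $\sum_i|a_i|2^i$. The $f$ that satisfy a non-trivial algebraic equation of degree at most a given bound form a closed set. It has empty interior, since adding a non-zero multiple of $\exp x$ to an algebraic function makes it transcendental. So the algebraic functions are meager in $\mathcal B$.

Fix $e,d$, an integer $\nu\ge1$, and an open interval $I\subset[0,1]$ with rational endpoints. Let $U$ be the set of $f\in\mathcal B$ such that, for some $T\ge\nu$, at least $T^{2\gamma/3}$ points $q\in\IQ^2(T,e)$ satisfy
\begin{equation}
\label{eq:close}
q_1\in I\quad\text{and}\quad|q_2-f(q_1)|<T^{-\gamma d^2/2}.
\end{equation}
This set is open. We claim that it is dense.

Let $f\in\mathcal B$ be transcendental and let $\mu=\binom{d+1}{2}>d^2/2$. The Wronskian of the $\mu$ functions $x^if(x)^j$, $i+j<d$, is non-zero at some $x_0\in I$. So there is a real polynomial $R$ of degree less than $d$ with
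\[
R(x,f(x))=\frac{f(x)-f(x_0)}{x-x_0}+O(|x-x_0|^\mu).
\]
Put $F_0=Y_2-f(x_0)-(Y_1-x_0)R(Y_1,Y_2)$. Then $\partial F_0/\partial Y_2=1$ at $(x_0,f(x_0))$. The implicit function defined there by $F_0=0$ has the same derivatives at $x_0$ as $f$, up to order $\mu$.

Let $\eta>0$ and approximate $F_0$ by a polynomial $F$ as in Lemma \ref{lem:many}. If the approximation is close enough, then $F$ has an analytic implicit function $g$ on a compact interval $I'\subset I$ around $x_0$, on which all derivatives of $g-f$ up to order $\mu$ are bounded by $\eta$. For $x_1\in I'$ let $f_{x_1}$ be the sum of $f$ and the Taylor polynomial of $g-f$ of order $\mu$ at $x_1$. The distance from $f_{x_1}$ to $f$ in $\mathcal B$ is at most $\eta\exp(3)$, and
\[
|g(x)-f_{x_1}(x)|\ll|x-x_1|^{\mu+1}\quad\text{uniformly for }x,x_1\in I'.
\]
Let $T$ be large. By Lemma \ref{lem:many} and the box principle there is $x_1\in I'$ such that $\gg T^\gamma$ points $q\in\IQ^2(T,e)$ on the graph of $g$ satisfy $|q_1-x_1|\le T^{-\gamma}$. They satisfy (\ref{eq:close}) with $f_{x_1}$ in place of $f$. So $f_{x_1}\in U$, which proves the claim.

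By Baire's Theorem some transcendental $f$ lies in all of the countably many sets $U$. Let $X$ be its graph over $[0,1]$, so $\alg X=\emptyset$. Given $e$ and $\epsilon\le e^2/32$ we choose
\[
d=\bigl\lfloor\min\{\sqrt e,e^2/(32\epsilon)\}\bigr\rfloor\ge2^{-6}\min\{\sqrt e,e^2/\epsilon\}.
\]
Then $d\ge1$ and $\epsilon\le\gamma/2$. Suppose (\ref{eq:main}) holds with a positive definable weight $w$ and an exponent $\lambda<\gamma d^2/2$. The weight is bounded below by a positive constant above some interval $I$ with rational endpoints. For large $T$, every $q$ satisfying (\ref{eq:close}) is therefore counted in (\ref{eq:main}). This gives $T^{2\gamma/3}\le cT^{\gamma/2}$ for arbitrarily large $T$, which is impossible. Hence $\lambda\ge\gamma d^2/2=e^2d/32$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} V. Beresnevich and S. Datta, \emph{How close can rational points get to a manifold?}, arXiv:2610.06422.

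\bibitem{BV} V. Beresnevich and S. Velani, \emph{The dimension of well approximable numbers}, arXiv:2509.05687.

\bibitem{BCN} G. Binyamini, O. Carmon, and D. Novikov, \emph{Logarithmic--exponential preparation in sharply o-minimal structures}, arXiv:2609.20668.

\bibitem{BNZ} G. Binyamini, D. Novikov, and B. Zak, \emph{Wilkie's conjecture for Pfaffian structures}, Ann. of Math. (2) \textbf{199} (2024), 795--821.

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{CP} M. Chardin and P. Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. \textbf{8} (1999), 471--481.

\bibitem{C} Q. Cheng, \emph{Small sums of roots of unity: polylogarithmic exceptional sets and conditional separation}, arXiv:2610.27231.

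\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{EKL} L. Ein, O. K\"uchle, and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem{FW} G. Faltings and G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

\bibitem{H} P. Habegger, \emph{Diophantine approximations on definable sets}, Selecta Math. (N.S.) \textbf{24} (2018), 1633--1675. We use the numbering of arXiv:1608.04547.

\bibitem{I} S. Izumi, \emph{Spaces of polynomial functions of bounded degrees on an embedded manifold and their duals}, arXiv:1102.2813.

\bibitem{JLS} R. de Jong, J. Laga, and F. Shokrieh, \emph{On logarithmic equidistribution of torsion points on abelian varieties}, arXiv:2611.35871.

\bibitem{MW} D. W. Masser and G. W\"ustholz, \emph{Zero estimates on group varieties I}, Invent. Math. \textbf{64} (1981), 489--516.

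\bibitem{Ph} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114} (1986), 355--383.

\bibitem{PW} J. Pila and A. J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006), 591--616.

\bibitem{SS} G. Scheja and U. Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem{S} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem{W} A. J. Wilkie, \emph{Rational points on definable sets}, in: O-minimality and diophantine geometry, London Math. Soc. Lecture Note Ser. 421, Cambridge University Press, 2015.

\end{thebibliography}

\end{document}
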